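# Faithful Summaries of Heterogeneous Treatment Effects: The Price of Correlated Effect Modifiers and the Optimality of Weighted Partial Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional average treatment effects are usually reported through a curve or table in one or two effect modifiers. Partial dependence does not confuse these modifiers with correlated covariates, but it becomes imprecise as the correlation grows. We ask whether any other summary can do better. We call a summary faithful if it correctly reports a feature, such as a slope or a curvature, whenever all strata of patients share that feature. The summary may otherwise be an arbitrary nonlinear functional. For discrete modifiers, we find the minimax risk over all faithful summaries, up to constants, for every covariate distribution, sample size and family of contrasts. It is determined by overlap along the minimal linear dependencies among the contrasts. Along each dependency, we also find the exact local efficiency frontier, which consists of weighted partial dependence functions. For $q$ Gaussian modifiers, smoothness $s$ and canonical correlation $\rho$ with the other covariates, the best exponent for integrated squared error is $\min\{2s/(2s+q),1-\rho^2\}$. This applies to surfaces and to curves that are faithful to both slope and curvature. A curve that is faithful only to slope can attain the oracle rate at every correlation.

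## 1 Introduction

Studies of treatment effectiveness increasingly ask which patients benefit most. Meta-learners such as the DR-learner (Kennedy 2023) estimate the conditional average treatment effect (CATE) as a function of many covariates. Such a function cannot be inspected directly, so conclusions are drawn from low-dimensional summaries. The choice of summary determines both what can be concluded and how precisely.

### 1.1 Correlated Effect Modifiers

In a study of laparoscopic surgery, Bonvini, Zeng, Yu, Kennedy and Keele (2023) consider three summaries of how the effect varies with age and risk. The univariate CATE is easy to estimate, but may credit age with heterogeneity that is due to a correlated covariate. An additive model corrects this only if there are no interactions. Partial dependence needs no additivity, but in their simulations its error grows with the correlation. One would like a summary with the validity of the third and the precision of the first.

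A small example shows the obstacle. Suppose there are three age groups and two strata. Low-risk patients occur only in age groups 1 and 2, and their effect falls by 0.1 between these groups. High-risk patients occur only in groups 2 and 3, and their effect rises by 0.1. The data are compatible with each of three statements:

- the first slope is $-0.1$ in both strata;
- the second slope is $+0.1$ in both strata;
- the effect is linear in age in both strata.

No curve has all three properties. Whatever is reported will therefore misstate a feature common to all patients in some population that is compatible with the data. This paper turns that obstruction into sharp risk bounds.

### 1.2 Methods for Summarizing Effects under Limited Overlap

It is well known that partial dependence (Friedman 2001) extrapolates when features are dependent (Hooker 2007). Accumulated local effects (ALE) were introduced to avoid this (Apley and Zhu 2020), and Zhang, Chen and Giessing (2024) use a related functional for dose-response curves without positivity. Grömping (2020) shows by example that ALE plots can mislead under interactions.

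Another literature changes the population over which effects are averaged. Fan, Härdle and Mammen (1998) optimize the weights in marginal integration, and Crump, Hotz, Imbens and Mitnik (2006) do so for average treatment effects. The closest results to ours are those of Li and Li (2019) and Goldsmith-Pinkham, Hull and Kolesár (2024). They show that harmonic-mean weights minimize variance among weighted average effects of several treatments. The latter paper also shows that additive regression contaminates one contrast with heterogeneity in the others. Slow rates under weak overlap are studied by Khan and Tamer (2010).

These results concern a given estimand, or a given family of weighted averages. They leave open whether a different kind of summary could be equally valid and much easier to estimate.

### 1.3 Our Contribution: Optimality over All Faithful Summaries

We minimize risk over the estimand as well as the estimator, without assuming linearity, continuity or pathwise differentiability. Theorem 1 gives the finite-sample minimax risk for discrete modifiers. Theorem 2 gives exact asymptotic constants. Theorems 3 and 4 treat continuous modifiers, and show that correlation can slow the rate of every faithful summary.

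The weights that attain our bounds are largely familiar. To our knowledge, the lower bounds over all summaries, the role of linear dependencies, and the resulting rates are new. The main argument has the flavor of a Condorcet cycle. Its conclusion recalls the aggregation theorem of Harsanyi (1955), except that linearity is here a consequence of efficiency rather than an assumption.

## 2 Summaries of Discrete Effect Modifiers

### 2.1 Notation, Estimands, and Assumptions

We observe $n$ independent copies of $Z=(X,A,Y)$, with binary treatment $A$ and binary outcome $Y$. We write $X=(U,W)$, where $U\in\mathcal U$ contains the modifiers to be displayed. The remaining covariates $W$ take values in any measurable space. Let $f(u\mid w)$ be the conditional mass function or density of $U$, and let

$$\pi(X)=\mathbb P(A=1\mid X),\qquad \mu_a(X)=\mathbb E(Y\mid A=a,X),\qquad \tau=\mu_1-\mu_0 .$$

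We write $\mathbb P_n$ for a sample average.

**Assumption 1.** Consistency and ignorability hold, so that $\tau$ is the CATE, and $\epsilon\le\pi\le1-\epsilon$.

The *design* is the law of $(X,A)$. An *outcome model* $\mu=(\mu_0,\mu_1)$ is any pair of measurable $[0,1]$-valued functions defined at all $(u,w)$. A *summary* $T$ is any rule that assigns to each $\mu$ a function $T_\mu$ on $\mathcal U$. The rule may depend on the design. Except in Section 2.4, estimators may use the design as well, so our lower bounds hold even in a randomized trial with a known covariate distribution.

In this section $\mathcal U$ is finite. A *contrast* is a nonzero vector $e\in\mathbb R^{\mathcal U}$ whose entries sum to zero. We write $e\cdot\tau(w)=\sum_u e_u\tau(u,w)$. Let $\mathcal E$ be the finite family of contrasts that the analyst wishes to interpret.

**Definition.** A summary is *faithful* if, for every $\mu$ and $e\in\mathcal E$,

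$$e\cdot\tau(w)=c\ \text{ for all } w\quad\Longrightarrow\quad e\cdot T_\mu=c .$$

It is *shape-preserving* if always $\inf_w e\cdot\tau(w)\le e\cdot T_\mu\le\sup_w e\cdot\tau(w)$.

Faithfulness places no restriction on a contrast about which the strata disagree. Our lower bounds use only faithfulness, while the summaries that attain them have the stronger second property. The basic example is the *weighted partial dependence function*

$$\theta_\omega(u)=\mathbb E\{\omega(W)\tau(u,W)\},\qquad \omega\ge0,\quad \mathbb E\,\omega(W)=1 .$$

It is shape-preserving for every $\mathcal E$. Ordinary partial dependence has $\omega\equiv1$.

A *circuit* is a minimal linearly dependent subset of $\mathcal E$. Four families are of particular interest.

1. *Slopes of an ordered modifier with $K$ levels.* The adjacent differences are linearly independent, so there are no circuits.
2. *Slopes and curvatures.* For $K\ge3$, the first slope, all second differences and the last slope form a circuit that involves every level.
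3. *Pairwise comparisons of a nominal modifier.* The circuits are the cycles of the complete graph.
4. *Differences between adjacent cells of a two-way table.* The circuits are the cycles of the grid.

### 2.2 Minimax Risk over All Faithful Summaries

Let $\mathcal C$ consist of all circuits and all singletons of $\mathcal E$. For $C\in\mathcal C$, let $\mathcal U_C$ be the union of the supports of its members, and define

$$\Omega_C=\mathbb E\Big\{\min_{u\in\mathcal U_C}f(u\mid W)\Big\},\qquad \Omega=\min_{C\in\mathcal C}\Omega_C .$$

**Theorem 1.** *There are constants $c_1,c_2>0$, depending only on $\mathcal E$ and $\epsilon$, such that for every design and every $n$,*

$$c_1\min\Big(1,\frac1{n\Omega}\Big)\le\inf_{T\ \mathrm{faithful}}\ \inf_{\widehat T}\ \sup_\mu\ \max_{e\in\mathcal E}\ \mathbb E\,(e\cdot\widehat T-e\cdot T_\mu)^2\le c_2\min\Big(1,\frac1{n\Omega}\Big).$$

*A shape-preserving summary attains the upper bound. If $\Omega=0$, then for every summary that is determined by the law of $Z$, there are $\mu$ and $e\in\mathcal E$ such that $e\cdot\tau$ is a nonzero constant and $e\cdot T_\mu$ is zero or has the opposite sign.*

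Thus the effective sample size is $n\Omega$. Reporting slopes requires only that neighboring levels overlap. Reporting slopes and curvatures requires a set of strata that is represented at all levels at once.

Nonlinear summaries can do strictly more than weighted averages. Consider a $3\times3$ table and five strata, each missing a different one of the four corners and the center. No stratum covers the table, so no $\theta_\omega$ is identified. However, every cycle alternates between those five cells and the other four, and so omits one of the five. Hence $\Omega>0$, and the nonlinear summary constructed in the proof is estimable at the root-$n$ rate.

### 2.3 Efficiency of Weighted Partial Dependence

Along a single circuit, nonlinearity gives no advantage, even in the constant. Fix $C\in\mathcal C$ and an outcome model $\mu^0$ with values in $[\epsilon,1-\epsilon]$. Suppose that $e\cdot\tau^0$ is constant for each $e\in C$. This holds whenever $\tau^0(u,w)=g(u)+h(w)$, and in particular when $U$ does not modify the effect given $W$. Define

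$$\sigma^2=\frac{\mu^0_1(1-\mu^0_1)}{\pi}+\frac{\mu^0_0(1-\mu^0_0)}{1-\pi},\qquad v_e(w)=\sum_{u:\,e_u\ne0}\frac{e_u^2\,\sigma^2(u,w)}{f(u\mid w)},\qquad V_e(\omega)=\mathbb E(\omega^2v_e).$$

Here $v_e$ may be infinite, and $0\cdot\infty=0$. For a summary $T$ and estimators $\widehat T_n$, the local asymptotic risk is

$$R_e=\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\|\mu-\mu^0\|_\infty\le\delta} n\,\mathbb E\,(e\cdot\widehat T_n-e\cdot T_\mu)^2 .$$

**Theorem 2.** *Take any faithful summary and any estimators with $R_e<\infty$ for all $e\in C$. Then there is a single weight $\omega$ such that*

$$V_e(\omega)\le R_e\qquad\text{for every } e\in C .$$

*Conversely, if these $V_e(\omega)$ are finite, then $\theta_\omega$ has estimators with $R_e\le V_e(\omega)$ for all $e\in C$. For any $\gamma_e>0$, the minimum of $\sum_{e\in C}\gamma_eR_e$ over faithful summaries and estimators is*

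$$\Big[\mathbb E\Big\{1\Big/\sum_{e\in C}\gamma_ev_e(W)\Big\}\Big]^{-1}.$$

*When finite, it is attained by $\omega\propto1/\sum_{e\in C}\gamma_ev_e$.*

For a nominal modifier with $K\ge3$ levels, apply the theorem with $\gamma_e=1$ to each cycle through all levels, and average. Each pair lies on a fraction $2/(K-1)$ of these cycles, so

$$\sum_{\text{pairs }e}R_e\ \ge\ (K-1)\Big/\,\mathbb E\Big[\Big\{\sum_u\frac{\sigma^2(u,W)}{f(u\mid W)}\Big\}^{-1}\Big],$$

and harmonic weights give equality. For constant $\sigma^2$ these are the weights of Li and Li (2019). Their optimality thus extends from weighted averages to all faithful functionals.

If $\mathcal E$ has no circuits, the contrasts of $T$ can be specified separately, each with its own weight. The singleton bounds $R_e=1/\mathbb E(1/v_e)$ are then attained simultaneously.

### 2.4 Doubly Robust Estimation

The variances in Theorem 2 do not require a known design. They are attained by the usual doubly robust construction (Chernozhukov et al. 2018).

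**Algorithm 1.** Input: a training sample and an independent estimation sample of size $n$.

1. On the training sample, fit $\hat\mu_0,\hat\mu_1,\hat\pi,\hat f$ by any method, and set $\hat\tau=\hat\mu_1-\hat\mu_0$.
2. Set $\hat\omega\propto1/\sum_{e\in C}\gamma_e\hat v_e$, where $\hat v_e$ is the plug-in estimate of $v_e$.
3. For $u\in\mathcal U_C$, form the pseudo-outcome below, taken to be zero where $\hat\omega=0$:
$$\hat\varphi_u(Z)=\hat\omega(W)\Big[\hat\tau(u,W)+\frac{\mathbf 1(U=u)}{\hat f(u\mid W)}\,\frac{\{A-\hat\pi(X)\}\{Y-\hat\mu_A(X)\}}{\hat\pi(X)\{1-\hat\pi(X)\}}\Big].$$
4. On the estimation sample, compute $\hat\theta(u)=\mathbb P_n\hat\varphi_u/\mathbb P_n\hat\omega$.

Condition on the training sample and normalize so that $\mathbb E\hat\omega=1$. The target $\theta_{\hat\omega}$ is shape-preserving however poor the estimate $\hat\omega$ may be. Write $\pi_1=\pi$, $\pi_0=1-\pi$ and $\|g\|_u^2=\mathbb E\{\hat\omega(W)g(u,W)^2\}$.

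**Proposition 1.** *Fix $e\in C$ and a weight $\omega$ with $V_e(\omega)<\infty$, evaluated at a true outcome model with values in $[\epsilon,1-\epsilon]$. Let $\varphi_u$ be the pseudo-outcome built from $\omega$ and the true nuisance functions. Suppose that, for each $u$ in the support of $e$, the $L_2(\mathbb P)$ norms of $\hat\omega-\omega$ and $\hat\varphi_u-\varphi_u$ are $o_{\mathbb P}(1)$, and*

$$\sum_{a=0}^1\Big\|1-\frac{f\pi_a}{\hat f\hat\pi_a}\Big\|_u\,\|\hat\mu_a-\mu_a\|_u=o_{\mathbb P}(n^{-1/2}).$$

*Then*

$$\sqrt n\,(e\cdot\hat\theta-e\cdot\theta_{\hat\omega})\rightsquigarrow N\big(0,\ V_e(\omega)+\mathbb E\{\omega^2(e\cdot\tau-e\cdot\theta_\omega)^2\}\big).$$

The second variance term vanishes at the outcome models of Theorem 2.

## 3 Summaries of Continuous Effect Modifiers

Now let $\mathcal U=\mathbb R^q$. For an integer $s\ge1$, let $\mathcal F_s$ contain the outcome models for which every $\tau(\cdot,w)$ has continuous partial derivatives up to order $s$, all bounded by one. No smoothness in $w$ is assumed. The oracle rate for squared error is $n^{-\beta}$, where

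$$\beta=\frac{2s}{2s+q}.$$

Faithfulness to slopes and to curvature takes the following form.

**(F1)** If $\tau(u,w)=g(u)+h(w)$ for all $w$ and all $u$ in an open convex set $D$, then $T_\mu-g$ is constant on $D$.

**(F2)** For $q=1$: if every $\tau(\cdot,w)$ is affine on an open interval $D$, then $T_\mu$ is affine on $D$.

Any summary that preserves convexity and concavity on intervals satisfies (F2). Every $\theta_\omega$ satisfies both conditions. The ALE curve

$$T^{\rm ale}(u)=\int_0^u\mathbb E\{\partial_u\tau(t,W)\mid U=t\}\,dt$$

satisfies (F1) and preserves monotonicity, but in general it violates (F2).

### 3.1 Curves on an Interval

Let $q=1$, and suppose the curve is displayed on $[0,1]$. Define $\Omega=\mathbb E\min_{u\in[0,1]}f(u\mid W)$ and

$$\mathcal R^{\rm pt}_n(T)=\inf_{\widehat T}\ \sup_{\mu\in\mathcal F_s}\ \sup_{u,u'\in[0,1]}\mathbb E\big[\{\widehat T(u)-\widehat T(u')\}-\{T_\mu(u)-T_\mu(u')\}\big]^2 .$$

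**Theorem 3.** *Suppose that $f$ is bounded, and that each $f(\cdot\mid w)$ is continuous and unimodal on $[0,1]$. There are $c_1,c_2>0$, depending only on $s$ and $\epsilon$, such that every summary satisfying (F1) and (F2) has*

$$\liminf_n\,n^\beta\,\mathcal R_n^{\rm pt}(T)\ge c_1\Omega^{-\beta},$$

*where the right side is infinite if $\Omega=0$. If $\Omega>0$ and $\omega(w)\propto\min_{u\in[0,1]}f(u\mid w)$, then $\limsup_n n^\beta\,\mathcal R^{\rm pt}_n(\theta_\omega)\le c_2\Omega^{-\beta}$.*

The effective sample size is again $n\Omega$. As an illustration, let $(U,W)$ be Gaussian, with $U$ standard normal and multiple correlation $\rho$, and display the curve on $[-2,2]$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. The overlap on this interval is $2\phi(2)\Phi\{-2\rho/\sqrt{1-\rho^2}\}$. Relative to independence, the effective sample size is multiplied by about $0.25$ at $\rho=0.5$, and by about $0.008$ at $\rho=0.8$.

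### 3.2 Gaussian Effect Modifiers

When error is averaged over the whole population, correlation changes the rate itself.

**Assumption 2.** $U=M+\eta$, where $M=M(W)\sim N(0,\Lambda)$, and $\eta\sim N(0,I-\Lambda)$ is independent of $W$. The matrix $\Lambda$ is diagonal, with largest entry $\Lambda_{11}=\rho^2\in(0,1)$.

After an affine change of $U$, this covers every nonsingular Gaussian design in which $U$ and $W$ are dependent, including the correlated designs simulated by Bonvini et al. (2023). The number $\rho$ is the largest canonical correlation. Since (F1) determines a summary only up to a constant, we set

$$d(t,t')^2=\inf_{c\in\mathbb R}\int(t-t'-c)^2\,d\mathbb P_U,\qquad \mathcal R_n(T)=\inf_{\widehat T}\sup_{\mu\in\mathcal F_s}\mathbb E\,d(\widehat T,T_\mu)^2 .$$

**Theorem 4.** *Under Assumptions 1 and 2, the following hold.*

*(i) Let $T$ satisfy (F1), and also (F2) if $q=1$. Then*

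$$\mathcal R_n(T)\ge n^{-\min(\beta,\,1-\rho^2)-o(1)} .$$

*(ii) This exponent is attained. If $\omega\propto\mathbf 1(|M|\le1)$, then $\mathcal R_n(\theta_\omega)=O(n^{-\beta'})$ whenever $0<\beta'\le\beta$ and $\beta'<1-\rho^2$.*

*(iii) Ordinary partial dependence has $\mathcal R_n\ge n^{-\lambda-o(1)}$, where*

$$\lambda=\frac{3-\sqrt{1+8\rho^2}}{2}<1-\rho^2 .$$

*(iv) If $q=1$, then $\mathcal R_n(T^{\rm ale})\asymp n^{-\beta}$ for every $\rho\in(0,1)$.*

### 3.3 Comparison of the Approaches

For one Gaussian modifier, Theorem 4 and its proof give the following comparison.

| Summary | (F1) | (F2) | Exponent |
|---|---|---|---|
| Univariate CATE | no | no | $\beta$ |
| ALE | yes | no | $\beta$ |
| Weighted partial dependence in (ii) | yes | yes | $\min(\beta,1-\rho^2)$, the best possible |
| Ordinary partial dependence | yes | yes | at most $\min(\beta,\lambda)$ |

With two derivatives, ordinary partial dependence loses the oracle rate once $\rho^2>0.12$. Every summary that is faithful to slope and curvature loses it once $\rho^2>0.2$. For two or more modifiers, (F1) alone forces the exponent in (i), so no locally faithful surface shares the rate property of the one-dimensional ALE curve.

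The additive model does not escape these bounds. Its components can be identified when $\Omega=0$, as in the example of Section 1.1. Theorem 1 then shows that it must sometimes misreport the sign of a contrast on which all strata agree.

## 4 Conclusion

Part of the sensitivity of partial dependence to correlation can be removed by changing the reference population. The rest is shared by every summary that is faithful along the same circuit of contrasts. An analyst who interprets only the direction of one ordered modifier can accumulate local effects. An analyst who also interprets curvature, or compares cells across two modifiers, needs overlap between distant values of the modifiers.

The results have several limits. They allow arbitrary interactions between $U$ and $W$, and faster rates are possible if interactions are ruled out. The exact constants of Theorem 2 concern outcome models at which the contrasts are constant across strata. The upper bounds in Theorems 1, 3 and 4 use the design, and with an unknown design they need further conditions on the nuisance functions, as in Proposition 1. Finally, $\theta_\omega$ describes a weighted population, which should be reported with the curve.

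## References

Apley, D. W. and Zhu, J. (2020). Visualizing the effects of predictor variables in black box supervised learning models. *JRSS B* 82.

Bonvini, M., Zeng, Z., Yu, M., Kennedy, E. H. and Keele, L. (2023). Flexibly estimating and interpreting heterogeneous treatment effects of laparoscopic surgery for cholecystitis patients. arXiv:2311.04359.

Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

Crump, R. K., Hotz, V. J., Imbens, G. W. and Mitnik, O. A. (2006). Moving the goalposts. NBER Technical Working Paper 330.

Fan, J., Härdle, W. and Mammen, E. (1998). Direct estimation of low-dimensional components in additive models. *Ann. Statist.* 26.

Friedman, J. H. (2001). Greedy function approximation: a gradient boosting machine. *Ann. Statist.* 29.

Goldsmith-Pinkham, P., Hull, P. and Kolesár, M. (2024). Contamination bias in linear regressions. *Amer. Econ. Rev.* 114.

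Grömping, U. (2020). Model-agnostic effects plots for interpreting machine learning models. Technical report, Beuth University of Applied Sciences Berlin.

Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. *J. Polit. Econ.* 63.

Hooker, G. (2007). Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables. *J. Comput. Graph. Statist.* 16.

Kennedy, E. H. (2023). Towards optimal doubly robust estimation of heterogeneous causal effects. *Electron. J. Statist.* 17.

Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. *Econometrica* 78.

Li, F. and Li, F. (2019). Propensity score weighting for causal inference with multiple treatments. *Ann. Appl. Statist.* 13.

Li, L. and Greene, T. (2013). A weighting analogue to pair matching in propensity score analysis. *Int. J. Biostat.* 9.

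Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Zhang, Y., Chen, Y.-C. and Giessing, A. (2024). Nonparametric inference on dose-response curves under positivity violations via integrated derivative effects. arXiv:2405.09003.

## A Results for Discrete Effect Modifiers

### A.1 Two Lemmas

When only a CATE $\tau$ is specified, the outcome model is $(1/2,1/2+\tau)$, and we write $T_\tau$ for its summary.

**Lemma 1.** *Suppose that $|\tau|,|\tau'|\le1/4$ and $n\,\mathbb E\{\tau(X)-\tau'(X)\}^2\le1$. For any pseudometric $d$, every estimator has expected squared $d$-error at least $c_0\,d(T_\tau,T_{\tau'})^2$ under one of the two models, where $c_0>0$ is universal.*

*Proof.* The Kullback–Leibler divergence between Bernoulli laws with means $p,p'$ is at most $(p-p')^2/\{p'(1-p')\}$. The divergence between the two samples is therefore at most $16/3$. Apply Le Cam's two-point method (Tsybakov 2009, Theorem 2.2). ∎

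For a circuit $C$, we rescale its members by nonzero constants so that $\sum_{e\in C}e=0$. This does not affect faithfulness. It changes the risk in Theorem 1 by factors depending only on $\mathcal E$, and it multiplies $R_e$ and $V_e$ by the same factor.

**Lemma 2.** *Let $C\in\mathcal C$, and suppose that $e\cdot\tau^0$ is constant for each $e\in C$. Let $g_e(u,w)$, $e\in C$, be functions such that the $p_e(w)=e\cdot g_e(w)$ are nonnegative and sum to one. There is a function $\Delta(u,w)$, bounded by a constant depending only on $C$, with the following property. If the outcome models $\mu^\delta$ and $\mu^{\delta,e}$ have CATEs $\tau^0+\delta\Delta$ and $\tau^0+\delta\Delta+\delta g_e$, then every faithful summary satisfies*

$$\sum_{e\in C}e\cdot\big(T_{\mu^{\delta,e}}-T_{\mu^\delta}\big)=\delta. \tag{1}$$

*Proof.* For a singleton, take $\Delta=0$ and apply faithfulness to both models.

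Now let $C$ be a circuit of size $m$. It has rank $m-1$, so $t\mapsto(e\cdot t)_{e\in C}$ maps onto the vectors with sum zero. A fixed linear right inverse gives a bounded measurable $\Delta$ with

$$e\cdot\Delta(w)=1/m-p_e(w),\qquad e\in C .$$

Under $\mu^{\delta,e}$, the contrast $e$ equals $e\cdot\tau^0+\delta/m$ in every stratum. By faithfulness, this is the value of $e\cdot T_{\mu^{\delta,e}}$. Sum over $e$. Both $\sum_e e\cdot\tau^0$ and $\sum_e e\cdot T_{\mu^\delta}$ vanish because $\sum_e e=0$. ∎

### A.2 Proof of Theorem 1

*Lower bound.* Choose $C$ with $\Omega_C=\Omega$. Let $u^*(w)$ be the first minimizer of $f(\cdot\mid w)$ on $\mathcal U_C$. Let $e^*(w)$ be the first member of $C$ whose support contains $u^*(w)$. Set $g_e(u,w)=1/e_u$ if $u=u^*(w)$ and $e=e^*(w)$, and $g_e(u,w)=0$ otherwise. Then $p_e=\mathbf 1(e^*=e)$, so Lemma 2 applies with $\tau^0=0$.

Let $B$, depending only on $\mathcal E$, bound $|\Delta|$ and every $|g_e|$. Then $\mathbb E\,g_e(X)^2\le B^2\Omega$. Take

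$$\delta=\min\{1,(n\Omega)^{-1/2}\}/(8B).$$

By (1), some $e$ has $|e\cdot T_{\mu^{\delta,e}}-e\cdot T_{\mu^\delta}|\ge\delta/|C|$. This pair of models meets the conditions of Lemma 1, which gives the lower bound.

Suppose that $\Omega=0$ and that $T$ is determined by the law of $Z$. If $C$ is a circuit, all the models $\mu^{\delta,e}$ induce the same law, and so have the same summary $t$. The numbers $e\cdot t$ sum to zero, so one of them is nonpositive. Yet under $\mu^{\delta,e}$ that contrast equals $\delta/|C|>0$ in every stratum. If $C=\{e\}$, the CATEs $\pm\delta g_e$ induce the same law and have constant contrasts of opposite signs.

*Upper bound.* If $n\Omega<1$, use ordinary partial dependence and $\widehat T=0$. Otherwise, for each $C\in\mathcal C$, let

$$\omega_C(w)=\min_{u\in\mathcal U_C}f(u\mid w)/\Omega_C .$$

These are multi-level versions of the matching weights of Li and Greene (2013). Let $\theta^C$ be the restriction of $\theta_{\omega_C}$ to $\mathcal U_C$. The variable

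$$\xi=\frac{\{A-\pi(X)\}Y}{\pi(X)\{1-\pi(X)\}}$$

satisfies $|\xi|\le1/\epsilon$ and $\mathbb E(\xi\mid X)=\tau(X)$. Hence, for $u\in\mathcal U_C$,

$$\hat\theta^C(u)=\mathbb P_n\{\omega_C(W)\mathbf 1(U=u)\,\xi/f(u\mid W)\}$$

is unbiased for $\theta^C(u)$. Its variance is at most $\mathbb E\{\omega_C^2/f(u\mid W)\}/(n\epsilon^2)\le1/(n\epsilon^2\Omega)$.

It remains to combine these vectors. For any collection $t=(t^C)_{C\in\mathcal C}$ with $t^C\in\mathbb R^{\mathcal U_C}$, define

$$I_e(t)=\Big[\min_{C\ni e}e\cdot t^C,\ \max_{C\ni e}e\cdot t^C\Big].$$

We use Theorem 22.6 of Rockafellar (1970): if a linear subspace misses a product of intervals, then some nonzero vector of minimal support in its orthogonal complement has strictly positive inner product with every point of that product.

For the subspace $\{(e\cdot x)_{e\in\mathcal E}:x\in\mathbb R^{\mathcal U}\}$, such a vector is a dependency $\sum_{e\in C}z_ee=0$ on a circuit $C$. But $e\cdot t^C\in I_e(t)$ for all $e\in C$, and $\sum_{e\in C}z_e\,(e\cdot t^C)=0$. So no such vector exists, and some $x$ satisfies $e\cdot x\in I_e(t)$ for all $e\in\mathcal E$. Let $G(t)$ be the solution of least Euclidean norm.

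The map $G$ is Lipschitz, with a constant depending only on $\mathcal E$. To see this, write the constraints as $Hx\le y$, where $H$ is fixed and $y$ is Lipschitz in $t$. By the Karush–Kuhn–Tucker conditions, the solution is $H_J^\top(H_JH_J^\top)^{-1}y_J$ for a linearly independent, possibly empty, set $J$ of active rows. For each $J$, feasibility and the signs of the multipliers define a closed polyhedron of vectors $y$ on which this formula holds. Finitely many such polyhedra cover the convex set of feasible $y$. The solution is thus continuous and piecewise linear along every segment, with bounded slopes.

Set $T_\mu=G\{(\theta^C)_C\}$ and $\widehat T=G\{(\hat\theta^C)_C\}$. The endpoints of the intervals defining $T_\mu$ are weighted averages of $e\cdot\tau$, so $T$ is shape-preserving. The Lipschitz property gives risk at most $c_2/(n\Omega)$. ∎

### A.3 Proof of Theorem 2

*Step 1: an information inequality.* Consider a regular family indexed by $t\in[0,1]$, with sample Fisher information at most $J$. Suppose an estimator of an arbitrary function $\psi(t)$ has mean squared error at most $a$ throughout. Its mean lies within $\sqrt a$ of $\psi(t)$. By the Cramér–Rao inequality, the derivative of its mean is at most $\sqrt{aJ}$ in absolute value. Therefore

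$$|\psi(1)-\psi(0)|\le2\sqrt a+\sqrt{aJ}. \tag{2}$$

*Step 2: least favorable directions.* Fix $\gamma_e>0$, and put $v_\gamma=\sum_{e\in C}\gamma_ev_e$ and $H_\gamma=\mathbb E(1/v_\gamma)$. Where $v_\gamma(w)<\infty$, define

$$g_e(u,w)=\frac{\gamma_e\,e_u\,\sigma^2(u,w)}{f(u\mid w)\,v_\gamma(w)}$$

on the support of $e$, and $g_e=0$ off it. Then $p_e=\gamma_ev_e/v_\gamma$ and $|g_e(u,w)|\le1/|e_u|$. Where $v_\gamma(w)=\infty$, some level in $\mathcal U_C$ has $f(u\mid w)=0$, and we use the functions $g_e$ from Section A.2. In both cases the $p_e$ sum to one. Direct calculation gives

$$\sum_{e\in C}\frac{J_e}{\gamma_e}=H_\gamma,\qquad\text{where } J_e=\mathbb E\,\frac{g_e(X)^2}{\sigma^2(X)} . \tag{3}$$

Let $a_1=\mu_1^0(1-\mu_1^0)/(\pi\sigma^2)$ and $a_0=1-a_1$. For a small bounded function $g$, the outcome model

$$\mu[g]=(\mu_0^0-a_0g,\ \mu_1^0+a_1g)$$

has CATE $\tau^0+g$. Take $\Delta$ from Lemma 2 and consider the path $t\mapsto\mu[\delta\Delta+t\delta g_e]$. It stays within $O(\delta)$ of $\mu^0$. For small $\delta$ its Bernoulli probabilities are bounded away from zero and one, so the path is regular. Since

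$$\frac{\pi a_1^2}{\mu_1^0(1-\mu_1^0)}+\frac{(1-\pi)a_0^2}{\mu_0^0(1-\mu_0^0)}=\frac1{\sigma^2},$$

its sample information is at most $n\delta^2\{1+O(\delta)\}J_e$.

Apply (2) to each term of (1). Let $n\to\infty$, divide by $\delta$, and let $\delta\downarrow0$. This yields $1\le\sum_e(R_eJ_e)^{1/2}$. By Cauchy–Schwarz and (3),

$$1\le H_\gamma\sum_e\gamma_eR_e .$$

In particular $H_\gamma>0$. Also $H_\gamma<\infty$, because each $v_e$ is bounded away from zero. The weight $\omega_\gamma=1/(H_\gamma v_\gamma)$ therefore satisfies

$$\sum_e\gamma_eV_e(\omega_\gamma)=\frac1{H_\gamma}\le\sum_e\gamma_eR_e. \tag{4}$$

*Step 3: one weight for all contrasts.* Let $\mathcal V$ be the set of $x\in\mathbb R^C$ for which some weight $\omega$ has $V_e(\omega)\le x_e$ for every $e\in C$. This set is nonempty, convex and closed under increasing coordinates.

It is also closed. Weights with bounded $V_e$ are bounded in $L_2$, so any such sequence has a subsequence converging weakly to a weight. Each $V_e$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous.

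If $R=(R_e)\notin\mathcal V$, strict separation gives $\gamma\ge0$ with $\gamma^\top R<\inf_{x\in\mathcal V}\gamma^\top x$. Since $\mathcal V$ lies in the nonnegative orthant, this remains true after adding a small positive constant to each $\gamma_e$. That contradicts (4). Hence $R\in\mathcal V$.

*Step 4: attainment.* Let $\xi^0=(A-\pi)(Y-\mu_A^0)/\{\pi(1-\pi)\}$. Finiteness of the $V_e(\omega)$ implies that $\omega=0$ almost surely where $f(u\mid W)=0$, for each $u\in\mathcal U_C$. So

$$\mathbb E\{\omega(W)\tau^0(u,W)\}+\mathbb P_n\{\omega(W)\mathbf 1(U=u)\,\xi^0/f(u\mid W)\}$$

is unbiased for $\theta_\omega(u)$ under every $\mu$. Within distance $\delta$ of $\mu^0$, we have $\mathbb E\{(\xi^0)^2\mid X\}\le\sigma^2\{1+O(\delta)\}$. Thus $R_e\le V_e(\omega)$. Together with (4), this also proves the formula for the minimum. If $H_\gamma=0$, Step 2 shows that the $R_e$ cannot all be finite. ∎

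### A.4 Proof of Proposition 1

Put $\hat g=\sum_ue_u\hat\varphi_u-\hat\omega\,(e\cdot\theta_{\hat\omega})$. The estimation error equals $\mathbb P_n\hat g/\mathbb P_n\hat\omega$, and the denominator tends to one in probability. Given the training sample, iterated expectation shows that

$$\mathbb E\hat g=\sum_ue_u\sum_{a=0}^1(2a-1)\,\mathbb E\Big[\hat\omega(W)\Big\{\Big(1-\frac{f\pi_a}{\hat f\hat\pi_a}\Big)(\hat\mu_a-\mu_a)\Big\}(u,W)\Big].$$

This is $o_{\mathbb P}(n^{-1/2})$ by Cauchy–Schwarz.

Moreover, $\hat g$ converges in $L_2$ to $g=\sum_ue_u\varphi_u-\omega\,(e\cdot\theta_\omega)$, which has mean zero. Conditional Chebyshev's inequality gives $\mathbb P_n\hat g=\mathbb P_ng+o_{\mathbb P}(n^{-1/2})$. Finally, $\mathbb E(g\mid X)=\omega\,(e\cdot\tau-e\cdot\theta_\omega)$ and $\mathbb E\operatorname{Var}(g\mid X)=V_e(\omega)$. The central limit theorem completes the proof. ∎

## B Results for Continuous Effect Modifiers

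Throughout, $\delta>0$ is a sufficiently small constant depending only on $s$ and $q$. By a kernel we mean a bounded function $Q$ supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,s-1$. We write $Q_h(x)=h^{-q}Q(x/h)$.

Suppose that $\mathbb E\{\omega(W)^2/f(u'\mid W)\}\le1/\ell$ for all $u'$ in the support of $Q_h(\cdot-u)$. With $\xi$ as in Section A.2, the estimator

$$\hat\theta_\omega(u)=\mathbb P_n\{Q_h(U-u)\,\omega(W)\,\xi/f(U\mid W)\}$$

has mean $\int Q_h(u'-u)\theta_\omega(u')\,du'$. The function $\theta_\omega$ inherits the derivative bounds of $\tau$. Taylor's theorem and a second moment bound therefore give

$$\mathbb E\{\hat\theta_\omega(u)-\theta_\omega(u)\}^2\lesssim h^{2s}+\frac1{n\ell h^q}. \tag{5}$$

### B.1 Proof of Theorem 3

*Upper bound.* Apply (5) with $\ell=\Omega$ and $h=(n\Omega)^{-1/(2s+1)}$, using one-sided kernels whose windows lie in $[0,1]$.

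*Lower bound.* Fix $\Omega'>\Omega$ and put $h=(n\Omega')^{-1/(2s+1)}$. Let $S=\{w:f(0\mid w)\le f(1\mid w)\}$. By unimodality,

$$\Omega=\mathbb E\{f(0\mid W)\mathbf 1_S\}+\mathbb E\{f(1\mid W)\mathbf 1_{S^c}\}.$$

Let $k$ be smooth and compactly supported, with $k(u)=u$ on $[0,1]$. Let $\kappa$ be smooth and supported in $[0,1]$, with $\kappa'=1$ on $[1/3,2/3]$. With $t=\delta h^{s-1}$, define

$$\tau^0(u,w)=t\,k(u)\{1-2\cdot\mathbf 1_S(w)\}.$$

By (F2), $T_{\tau^0}$ is affine on $(0,1)$. Suppose first that its slope is nonpositive, and set

$$\tau^1(u,w)=\tau^0(u,w)+2th\,\kappa(u/h)\mathbf 1_S(w).$$

For $h\le1$, both models lie in $\mathcal F_s$ and have $|\tau|\le1/4$. On $(h/3,2h/3)$, every $\tau^1(\cdot,w)$ has slope $t$, so $T_{\tau^1}$ has slope $t$ there by (F1). The increments of the two summaries from $0.4h$ to $0.6h$ thus differ by at least $\delta h^s/5$.

By continuity and dominated convergence,

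$$n\,\mathbb E(\tau^1-\tau^0)^2\le4\delta^2\|\kappa\|_\infty^2\,nh^{2s+1}\big[\mathbb E\{f(0\mid W)\mathbf 1_S\}+o(1)\big]\le1$$

for large $n$. Lemma 1 gives risk at least a constant times $h^{2s}=(n\Omega')^{-\beta}$.

If the slope of $T_{\tau^0}$ is positive, use instead

$$\tau^1(u,w)=\tau^0(u,w)-2th\,\kappa\{(u-1+h)/h\}\mathbf 1_{S^c}(w).$$

All strata now have slope $-t$ on an interval near one, and the same argument applies. Finally, let $\Omega'\downarrow\Omega$. ∎

### B.2 Proof of Theorem 4

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals zero on $(-\infty,-1]$ and one on $[1,\infty)$.

*The oracle lower bound.* Take $\tau(u,w)=g(u)$, with $g$ supported in $[0,1]^q$. By (F1), $T_\tau=g$ up to a constant. Subtracting from $\widehat T$ its average over $[2,3]^q$ gives an estimator of $g$ whose squared $L_2([0,1]^q)$ error is at most a constant times $d(\widehat T,T_\tau)^2$. The classical lower bound for regression with $s$ bounded derivatives on a $q$-dimensional cube (Stone 1982) gives $\mathcal R_n(T)\gtrsim n^{-\beta}$.

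*Part (i).* Put $a=1+\{2(1-\rho^2)\log n\}^{1/2}$ and

$$k(u)=\begin{cases}\chi(u_2),&q\ge2,\\ (u/a)\,\chi(a+3-|u|),&q=1.\end{cases}$$

The function $k$ and its derivatives up to order $s$ are bounded uniformly in $n$. Define

$$\begin{aligned}
\tau^0&=\delta k(u)\{\mathbf 1(M_1\ge0)-\mathbf 1(M_1<0)\},\\
\tau^+&=\tau^0+2\delta k(u)\,\chi(u_1-a)\,\mathbf 1(M_1<0),\\
\tau^-&=\tau^0-2\delta k(u)\,\chi(-u_1-a)\,\mathbf 1(M_1\ge0).
\end{aligned}$$

All three models lie in $\mathcal F_s$. We have $\tau^+(X)\ne\tau^0(X)$ only if $U_1>a-1$ and $M_1<0$, which implies $\eta_1>a-1$. This event has probability at most

$$\exp\Big\{-\frac{(a-1)^2}{2(1-\rho^2)}\Big\}=\frac1n .$$

The same bound holds for $\tau^-$. So Lemma 1 applies to both pairs $(\tau^0,\tau^\pm)$.

On the half-space $\{\pm u_1>a+1\}$, we have $\tau^\pm=\pm\delta k(u)$ in every stratum. By (F1), $T_{\tau^\pm}$ equals $\pm\delta k$ there, up to a constant.

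Let $q\ge2$. On each of the half-spaces $\{u_2>1\}$ and $\{u_2<-1\}$, the function $\tau^0$ depends only on $w$. By (F1), $T_{\tau^0}$ takes constant values $c_+$ and $c_-$ on them. If $c_+\le c_-$, then $T_{\tau^+}-T_{\tau^0}$ takes two constant values, at least $\delta$ apart, on the two sets $\{u_1>a+1,\ \pm u_2>1\}$. Hence

$$d(T_{\tau^+},T_{\tau^0})^2\ge\tfrac12\delta^2\,\Phi(-1)\,\Phi(-a-1).$$

If $c_+>c_-$, the same bound holds with $\tau^-$.

Let $q=1$. By (F2), $T_{\tau^0}$ is affine on $(-a-2,a+2)$. If its slope is nonpositive, then $T_{\tau^+}-T_{\tau^0}$ is affine on $(a+1,a+2)$, with slope at least $\delta/a$. Hence

$$d(T_{\tau^+},T_{\tau^0})^2\ge\frac{\delta^2\phi(a+2)}{12a^2}.$$

If the slope is positive, the same bound holds with $\tau^-$.

Both displayed lower bounds equal $n^{-(1-\rho^2)-o(1)}$. Lemma 1 and the oracle lower bound prove (i).

*Part (ii).* If $|M(w)|\le1$ and $|u'-u|\le1$, then

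$$f(u'\mid w)\ge(2\pi)^{-q/2}\exp\Big\{-\frac{(|u|+2)^2}{2(1-\rho^2)}\Big\}.$$

So (5) holds for $h\le1$, with $\ell(u)$ equal to $\mathbb P(|M|\le1)$ times the right side. Use $h=\{n\ell(u)\}^{-1/(2s+q)}$ when $n\ell(u)\ge1$, and estimate $\theta_\omega(u)$ by zero otherwise. The mean squared error at $u$ is at most a constant times

$$\min[1,\{n\ell(u)\}^{-\beta}]\le\{n\ell(u)\}^{-\beta'} .$$

The integral of $\ell^{-\beta'}$ against $\mathbb P_U$ is finite when $\beta'<1-\rho^2$.

*Part (iii).* For $x,y>0$, put $a=1+x\sqrt{2\log n}$ and $b=y\sqrt{2\log n}$. Compare $\tau^0=0$ with

$$\tau^1=\delta\,\chi(u_1-a)\,\mathbf 1(M_1<-\rho b).$$

By independence of $M_1$ and $\eta_1$,

$$\mathbb P\{\tau^1(X)\ne0\}\le\mathbb P(M_1<-\rho b)\,\mathbb P(\eta_1>a-1+\rho b)\le n^{-(x^2+2\rho xy+y^2)/(1-\rho^2)} .$$

Thus Lemma 1 applies when $x^2+2\rho xy+y^2=1-\rho^2$.

The partial dependence function of $\tau^1$ is $\delta\,\Phi(-b)\chi(u_1-a)$. Its squared distance from zero is at least

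$$\tfrac12\delta^2\,\Phi(-b)^2\,\Phi(-a-1)=n^{-(x^2+2y^2)-o(1)} .$$

The minimum of $x^2+2y^2$ on the ellipse is $(1-\rho^2)z$, where $z\in(0,1)$ is the smaller root of $(1-z)(2-z)=\rho^2z^2$. This minimum equals $\lambda$, which also shows that $\lambda<1-\rho^2$. The minimizer satisfies $(1-z)x=z\rho y$, so it can be chosen with $x,y>0$.

*Part (iv).* The lower bound is the oracle bound. For the upper bound, let $p_t(w)=f(t\mid w)/\phi(t)$, the density of $W$ given $U=t$ relative to its marginal law. It is the ratio of the $N\{\rho^2t,\rho^2(1-\rho^2)\}$ and $N(0,\rho^2)$ densities at $M(w)$. Consequently $\mathbb E|\partial_t^jp_t(W)|$ is finite and does not depend on $t$, for each $j$. By Leibniz's rule, the univariate CATE

$$\bar\tau(t)=\mathbb E\{\tau(t,W)p_t(W)\}$$

has $s$ bounded derivatives.

The score $S(t,w)=\partial_t\log p_t(w)=\{M(w)-\rho^2t\}/(1-\rho^2)$ has conditional second moment $\rho^2/(1-\rho^2)$ given $U=t$. Differentiating $\bar\tau$ and integrating gives

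$$T^{\rm ale}(u)=\bar\tau(u)-\bar\tau(0)-J(u),\qquad J(u)=\int_0^u\mathbb E\{\tau(t,W)S(t,W)\mid U=t\}\,dt .$$

The constant $\bar\tau(0)$ does not affect the loss.

Estimate $\bar\tau(u)$ by $\mathbb P_n\{Q_h(U-u)\xi/\phi(U)\}$. Choose the bandwidth and truncation as in part (ii), now with $\ell(u)=\phi(|u|+1)$. The mean squared error is at most a constant times $\{n\phi(|u|+1)\}^{-\beta}$.

Next, the statistic

$$\operatorname{sgn}(u)\,\mathbb P_n\{\xi\,S(U,W)\,\mathbf 1(U\text{ lies between }0\text{ and }u)/\phi(U)\}$$

is unbiased for $J(u)$, with variance at most a constant times $|u|/\{n\phi(u)\}$. Use it when $n\phi(u)\ge1$, and use zero otherwise. Since $|J(u)|\lesssim|u|$, the mean squared error is at most a constant times $(1+u^2)\{n\phi(u)\}^{-\beta}$.

Because $\beta<1$, both bounds integrate against $\phi$ to $O(n^{-\beta})$. ∎
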